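\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{tocdepth}{1}

\title{Trace zero forms of real cubic fields via Lagrange resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two cubic fields of the same discriminant need not be isomorphic. Mantilla-Soler proved that a totally real cubic field of fundamental discriminant $d$ is nevertheless determined by the trace form on its integers of trace zero. We give a short and direct proof. Lagrange resolvents turn an isometry into multiplication by a complex number $u$ of absolute value $1$. This number is an algebraic integer and its cube lies in $\Q(\sqrt{-3d})$, so $u^3=\pm1$. It follows that the isometry is, up to sign, an isomorphism of fields.
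\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalities}
The discriminant $d_K$ of a number field $K$ is the determinant of the trace pairing on its ring of integers $O_K$. The pairing can tell apart fields that its determinant cannot, and so can its restriction to the orthogonal complement of $1$.

\begin{defi}
Put $O_K^0=\{x\in O_K:\tr_{K/\Q}(x)=0\}$, and for $x\in O_K^0$ put $Q_K(x)=\frac12\tr_{K/\Q}(x^2)$. An \emph{isometry} $\varphi:O_K^0\to O_L^0$ is an isomorphism of $\Z$-modules such that $Q_L\circ\varphi=Q_K$.
\end{defi}

\begin{question}\label{Q}
For which cubic fields $K$ does an isometry $O_K^0\to O_L^0$ force $K\cong L$?
\end{question}

Mantilla-Soler \cite[Theorem 6.5]{M} showed that it does when $9\nmid d_L$ and $d_K$ is positive and fundamental, that is, the discriminant of a real quadratic field. We prove his theorem in a slightly stronger form: nothing is assumed about $d_L$, and the isometry itself is identified.

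\medskip
\noindent\textbf{Theorem A} (Theorem \ref{main} below).
\textit{Suppose that $K$ is a cubic field with $d_K$ positive and fundamental, that $L$ is any number field, and that $\varphi:O_K^0\to O_L^0$ is an isometry. Then $\varphi$ or $-\varphi$ is the restriction of an isomorphism of fields $K\to L$. In particular, $K\cong L$.}
\medskip

The proof in \cite{M} attaches a binary cubic form to $K$ by the Delone--Faddeev correspondence and relates $Q_K$ to its Hessian, using Gauss composition when $3\nmid d_K$ and a separate calculation when $3\mid d_K$. It then invokes a theorem going back to Eisenstein \cite{E}, in the form given by Hoffman and Morales \cite{HM} and Bhargava \cite{B}, on classes of cubic forms and the $3$-torsion of quadratic class groups.

A second method, which works in higher degree, is due to Mantilla-Soler and Rivera \cite{MR1}. They attach to an isometry $O_K\to O_L$ an orthogonal matrix of Casimir elements, and use linear disjointness and a local study of the integrality of these elements. In \cite{MR2} they apply this to trace zero modules by first extending the isometry to $O_K$, assuming that $d_K$ is prime to the degree.

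The proof below needs no parametrization of cubic rings, no composition law and no local analysis, and it does not distinguish cases at the prime $3$. Besides the basic properties of discriminants and algebraic integers, it uses two textbook facts (see \cite{Mar}):
\begin{itemize}
\item the only units of an imaginary quadratic field other than $\Q(i)$ and $\Q(\sqrt{-3})$ are $\pm1$;
\item a totally real cubic field has discriminant at least $(3^3/3!)^2>20$ (Minkowski's bound).
\end{itemize}

Several of the ideas have antecedents. Comparing the embeddings of two fields by an orthogonal transformation, and proving an integrality property for it, is the strategy of \cite{MR1}. Passing from a cubic field to $\Q(\sqrt{-3d_K})$ by cubing a Lagrange resolvent is classical; compare Berwick \cite{Be} and Scholz \cite{S}. The units of this field also govern the theorem of Eisenstein just mentioned, and rotations act through their cubes in Bhargava and Shnidman's description of the cubic rings of a given shape \cite{BS}. What we add is the observation that one quadratic equation, \eqref{quadratic} below, makes the rotation an algebraic integer, and that this is enough to prove the theorem.

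\subsection{Outline of the paper}
Section \ref{basic} computes the discriminant of $Q_K$, bounds its content, and recalls three identities for Lagrange resolvents. Section \ref{proof} proves Theorem A and ends with some remarks on its hypotheses.

\section{Basic facts}\label{basic}

In this section $K$ is a cubic field of positive discriminant, so that it is totally real. Fix a numbering $\sigma_1,\sigma_2,\sigma_3$ of its embeddings into $\R$, and write $x_i=\sigma_i(x)$. For $x\in O_K^0$ we have $x_1+x_2+x_3=0$, and therefore
\[
Q_K(x)=-(x_1x_2+x_1x_3+x_2x_3)\in\Z .
\]
Thus, in a basis of $O_K^0$, the form $Q_K$ is a positive definite integral binary form $aX^2+bXY+cY^2$. Its discriminant is $D_K=b^2-4ac$. Its \emph{content} $g_K=\gcd(a,b,c)$ is also the greatest common divisor of its values, since these include $a$, $c$ and $a+b+c$.

\begin{lemma}\label{content}
We have $-3D_K=m^2d_K$ with $m\in\{1,3\}$. If $d_K$ is fundamental, then $g_K$ divides $3$.
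\end{lemma}

\begin{proof}
The orthogonal sum $\Z\oplus O_K^0$ is the kernel of the trace map $O_K\to\Z/3\Z$, so its index $m$ in $O_K$ is $1$ or $3$. Its Gram determinant is $3(4ac-b^2)=m^2d_K$.

The integer $D_K/g_K^2$ is the discriminant of an integral form, so it is $0$ or $1$ modulo $4$. Hence so is $\Delta=-3D_K/g_K^2=(m/g_K)^2d_K$, and $(\Delta+\sqrt\Delta)/2$ is an algebraic integer. If $d_K$ is fundamental, this number lies in $\Z+\Z\,(d_K+\sqrt{d_K})/2$. Comparing coefficients of $\sqrt{d_K}$ gives $m/g_K\in\Z$.
\end{proof}

Let $\omega=e^{2\pi i/3}$. The \emph{Lagrange resolvent} of $x\in O_K^0$ is
\[
\rho_K(x)=x_1+\omega x_2+\omega^2x_3\in\C .
\]
Exchanging $\sigma_2$ and $\sigma_3$ replaces $\rho_K$ by $\overline{\rho_K}$. Permuting the embeddings cyclically multiplies $\rho_K$ by $\omega$ or $\omega^2$, and both factors occur.

\begin{lemma}\label{resolvent}
For $x\in O_K^0$, the number $\rho=\rho_K(x)$ satisfies
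\[
\rho+\bar\rho=3x_1,\qquad \rho\bar\rho=3Q_K(x),\qquad \rho^3\in\Q(\sqrt{-3d_K}).
\]
\end{lemma}

\begin{proof}
Expanding and using $x_1+x_2+x_3=0$ gives the first two formulas, together with
\[
2\rho^3=27\,x_1x_2x_3+3\sqrt{-3}\,(x_1-x_2)(x_1-x_3)(x_2-x_3).
\]
Here $x_1x_2x_3$ is the norm of $x$. The product of differences is a square root of the discriminant of $1,x,x^2$, so it is an integer multiple of $\sqrt{d_K}$.
\end{proof}

\section{From isometries to isomorphisms of fields}\label{proof}

\begin{theorem}\label{main}
Suppose that $K$ is a cubic field with $d_K$ positive and fundamental, that $L$ is any number field, and that $\varphi:O_K^0\to O_L^0$ is an isometry. Then $\varphi$ or $-\varphi$ is the restriction of an isomorphism of fields $K\to L$.
\end{theorem}

\begin{proof}
The module $O_L^0$ has rank $2$ and $Q_L$ is positive definite, so $L$ is a totally real cubic field. Let $\tau_1,\tau_2,\tau_3$ be its embeddings into $\R$. Isometric forms have the same discriminant and content. By Lemma \ref{content}, the common content $g$ divides $3$, and
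\[
F:=\Q(\sqrt{-3d_K})=\Q(\sqrt{D_K})=\Q(\sqrt{D_L})=\Q(\sqrt{-3d_L}).
\]

\emph{The isometry is a rotation.} By Lemma \ref{resolvent}, both $\rho_K$ and $\rho_L\circ\varphi$ extend to linear isometries from the plane $(O_K^0\otimes\R,\,3Q_K)$ onto $(\C,|\cdot|^2)$. They therefore differ by a rotation or a reflection of $\C$. After exchanging $\tau_2$ and $\tau_3$ if necessary, they differ by a rotation: there is $u\in\C$ with $|u|=1$ such that
\begin{equation}\label{rotation}
\rho_L(\varphi(x))=u\,\rho_K(x)\qquad\text{for all }x\in O_K^0 .
\end{equation}
Cubing this for one nonzero $x$ and applying Lemma \ref{resolvent} shows that $u^3\in F$.

\emph{The number $u$ is an algebraic integer.} Let $x\in O_K^0$. By Lemma \ref{resolvent}, $\rho_K(x)/\sqrt{3g}$ and its complex conjugate are the roots of
\begin{equation}\label{quadratic}
T^2-\sqrt{3/g}\;\sigma_1(x)\,T+Q_K(x)/g .
\end{equation}
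Since $g\mid3$ and $g\mid Q_K(x)$, the coefficients are algebraic integers, and hence so are the roots. The same argument applies to $L$ and $\varphi(x)$. Therefore
\[
u\cdot\frac{Q_K(x)}{g}=\frac{\rho_L(\varphi(x))}{\sqrt{3g}}\cdot\frac{\overline{\rho_K(x)}}{\sqrt{3g}}
\]
is an algebraic integer for every $x\in O_K^0$. Some $\Z$-linear combination of the integers $Q_K(x)/g$ equals $1$, so $u$ is an algebraic integer.

\emph{Conclusion.} Now $u^3$ is an integer of norm $1$ in the imaginary quadratic field $F$, so it is a unit. We have $F\neq\Q(\sqrt{-3})$, because $d_K$ is not a square. We also have $F\neq\Q(i)$, because otherwise the fundamental discriminant $d_K$ would be $12$, contrary to Minkowski's bound. Hence $u^3=\pm1$.

Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $u^3=1$. After a cyclic permutation of the $\tau_i$ we may then assume that $u=1$. Taking real parts in \eqref{rotation} gives
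\[
\tau_1(\varphi(x))=\sigma_1(x)\qquad\text{for all }x\in O_K^0 .
\]
Since $K=\Q+\Q\,O_K^0$ and $L=\Q+\Q\,O_L^0$, it follows that $\sigma_1(K)=\tau_1(L)$. Thus $\tau_1^{-1}\circ\sigma_1:K\to L$ is an isomorphism of fields that extends $\varphi$.
\end{proof}

\subsection{Observations}

\begin{rem}
That $d_K$ is fundamental was used only to know that $g_K\mid3$ and that neither $d_K$ nor $3d_K$ is a square. The same proof therefore answers Question \ref{Q} for every totally real cubic field with these properties. The condition on $g_K$ cannot be omitted: \cite[\S3]{M} gives two non-isomorphic fields of discriminant $3^5\cdot5^2\cdot11$, for both of which the form $Q_K$ is equivalent to $45(X^2+XY+3Y^2)$.
\end{rem}

\begin{rem}
Positivity is also needed. For negative fundamental $d_K\neq-3$ the field $F$ is real and has infinitely many units, and \cite[\S4]{M} gives two non-isomorphic fields of discriminant $-3299$ with isometric trace zero modules.
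\end{rem}

\begin{thebibliography}{99}

\bibitem{Be} W. E. H. Berwick, \emph{On cubic fields with a given discriminant}, Proc. London Math. Soc. (2) \textbf{23} (1925).

\bibitem{B} M. Bhargava, \emph{Higher composition laws I: A new view on Gauss composition, and quadratic generalizations}, Ann. of Math. (2) \textbf{159} (2004), 217--250.

\bibitem{BS} M. Bhargava and A. Shnidman, \emph{On the number of cubic orders of bounded discriminant having automorphism group $C_3$, and related problems}, Algebra Number Theory \textbf{8} (2014), 53--88; arXiv:1206.4746.

\bibitem{E} G. Eisenstein, \emph{Th\'eor\`emes sur les formes cubiques et solution d'une \'equation du quatri\`eme degr\'e \`a quatre ind\'etermin\'ees}, J. Reine Angew. Math. \textbf{27} (1844), 75--79.

\bibitem{HM} J. W. Hoffman and J. Morales, \emph{Arithmetic of binary cubic forms}, Enseign. Math. (2) \textbf{46} (2000), 61--94.

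\bibitem{M} G. Mantilla-Soler, \emph{Integral trace forms associated to cubic extensions}, Algebra Number Theory \textbf{4} (2010), 681--699; arXiv:1104.4598.

\bibitem{MR1} G. Mantilla-Soler and C. Rivera, \emph{The integral trace form as a complete invariant for real $S_n$ number fields}, Doc. Math. \textbf{27} (2022); arXiv:1812.03133.

\bibitem{MR2} G. Mantilla-Soler and C. Rivera-Guaca, \emph{A proof of a conjecture on trace-zero forms and shapes of number fields}, arXiv:1907.09134.

\bibitem{Mar} D. A. Marcus, \emph{Number Fields}, Universitext, Springer, 1977.

\bibitem{S} A. Scholz, \emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander}, J. Reine Angew. Math. \textbf{166} (1932), 201--203.

\end{thebibliography}

\end{document}
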